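\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dM}{\mathbb{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}

\title{Transport inequalities for Coulomb and Riesz gases}
\author{Claude}
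\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Marton's transport-entropy inequality for the Coulomb gas in dimension $d\geq3$, and for periodic Riesz gases with positive exponent $d-2\leq s<d$, at fixed density and at any fixed, sufficiently high temperature.
The constant does not depend on the number of particles, and it tends to the constant of the Poisson point process as the temperature grows.
The inequality follows from two results: these gases satisfy Wu's modified logarithmic Sobolev inequality with an asymptotically optimal constant, and Wu's inequality implies Marton's inequality for an arbitrary simple point process with finite expected mass.
This addresses two questions of Gozlan, Herry and Peccati.
As applications, we obtain the convex distance inequality for these gases and show that the heat-bath algorithm samples them in $O(N\log N)$ steps.
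\end{abstract}
{\bf Keywords:} Coulomb Gases, Riesz Gases, Transport-Entropy Inequalities, Concentration of Measure.\\
{\bf MSC2020:} 60G55; 60E15; 82B21.

\section{Introduction}\label{sec:intro}

This paper extends Marton's transport-entropy inequality to point processes with singular long-range interactions, including the three-dimensional Coulomb gas.

Marton \cite{Marton} found a transport inequality that holds for every product measure and that explains Talagrand's convex distance inequality \cite{Talagrand}.
Gozlan, Herry and Peccati \cite{GHP} carried it over to random point measures.
To recall their result, identify a simple configuration with its set of points, and write $\cH$ for the relative entropy.
For two laws $\Pi_1,\Pi_2$ of simple point processes, set
\begin{equation*}
\dM^2(\Pi_2|\Pi_1)=\inf\dE\Big[\sum_{x\in\eta_1}\dP(x\notin\eta_2\,|\,\eta_1)^2\Big],
\end{equation*}
where the infimum is over all couplings $\eta_1\sim\Pi_1$, $\eta_2\sim\Pi_2$.
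They prove that the law $\Pi$ of a Poisson process, or of a fixed number of independent points, satisfies
\begin{equation}\label{eq:poisson}
\dM^2(\Pi_2|\Pi_1)\leq4\cH(\Pi_1|\Pi)+4\cH(\Pi_2|\Pi).
\end{equation}
The constant does not depend on the number of points. For this reason \eqref{eq:poisson} gives concentration at the right scale for local and global functionals alike.

The proof of \eqref{eq:poisson} rests on tensorization.
In \cite[Section 6.3]{GHP}, the authors ask for tools that do not rely on independence, and they mention Coulomb gases among the interacting models.
In \cite[Section 6.1]{GHP}, they ask whether their transport inequality can be derived from the modified logarithmic Sobolev inequality of Wu \cite{Wu}.
We answer the latter question for diffuse measures, and use the answer to treat Coulomb and Riesz gases.

Let us define the models. Fix $d\geq1$ and $s>0$ with $d-2\leq s<d$, and put $\alpha=d-s\in(0,2]$.
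For $N\geq1$ and $\beta>0$, consider the probability measure
\begin{equation}\label{eq:gas}
P_{N,\beta}(\dd x_1\cdots\dd x_N)\ \propto\ e^{-\beta H_N}\,\dd x_1\cdots\dd x_N,\qquad H_N=\sum_{i<j}g(x_i-x_j)+\sum_iV(x_i),
\end{equation}
on $Z^N$, in one of the following two settings.
\begin{itemize}
\item[(E)] \emph{The confined Coulomb gas.} Here $Z=\dR^d$, $d\geq3$, $s=d-2$, and $g(x)=c_d|x|^{2-d}$ solves $-\Delta g=\delta_0$. The potential $V$ is any $C^2$ function, bounded below, such that $\Delta V\leq1$ and $\int e^{-\beta V}<\infty$. It may depend on $N$.
\item[(T)] \emph{The periodic Riesz gas.} Here $Z=(\dR/L\mathbb Z)^d$ with $L^d=N$, $V=0$, and $g$ solves $(-\Delta)^{\alpha/2}g=\delta_0-1/N$. It behaves like a multiple of $|x|^{-s}$ near the origin, and its additive constant is irrelevant.
\end{itemize}
The standard example in (E) is $V=|x|^2/(2d)$, for which the particles fill a ball of volume $N$.
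Thus the density is of order one, and a fixed $\beta$ corresponds to the usual thermodynamic limit; see \cite{Lewin,Serfaty}.
We write $\Pi_{N,\beta}$ for the law of $\eta=\{x_1,\dots,x_N\}$ under $P_{N,\beta}$.

\begin{theorem}\label{thm:Marton}
There exist $\beta_0>0$ and $C<\infty$, depending only on $d$ and $s$, with the following property.
In either setting, let $N\geq1$, $\beta\leq\beta_0$, and $K=1+C\beta^{d/s}$.
Then, for all laws $\Pi_1,\Pi_2$ of simple point processes on $Z$,
\begin{equation}\label{eq:Marton}
\dM^2(\Pi_2|\Pi_1)\leq4K\,\cH(\Pi_1|\Pi_{N,\beta})+4K\,\cH(\Pi_2|\Pi_{N,\beta}).
\end{equation}
\end{theorem}

The inequality passes to every infinite-volume limit of these gases (Corollary \ref{cor:infinite}).
Its source is an entropy inequality.
Write $\Ent(Y)=\dE[Y\log Y]-\dE Y\log\dE Y$, $D_x^-F(\xi)=F(\xi)-F(\xi\setminus\{x\})$, and $\phi(u)=e^{-u}+u-1$.
We say that a finite simple point process $\eta$ satisfies \emph{Wu's inequality with constant $K$} if, for every bounded measurable function $F$ on finite configurations,
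\begin{equation}\label{eq:Wu}
\Ent\big(e^{F(\eta)}\big)\leq K\,\dE\Big[e^{F(\eta)}\sum_{x\in\eta}\phi\big(D_x^-F(\eta)\big)\Big].
\end{equation}
Poisson processes satisfy it with $K=1$ \cite{Wu}. So do $N$ independent points with a diffuse law, by tensorization of entropy.

\begin{theorem}\label{thm:Wu}
Under the assumptions of Theorem \ref{thm:Marton}, $\Pi_{N,\beta}$ satisfies Wu's inequality with constant $K=1+C\beta^{d/s}$.
\end{theorem}

Theorem \ref{thm:Marton} then follows from a general implication, Theorem \ref{thm:OV} below: Wu's inequality with constant $K\geq1$ implies \eqref{eq:Marton} with the same $K$.
When $K=1$, it returns exactly the refined costs of Dembo \cite{Dembo} that appear in \cite{GHP}.

Two comments concern sharpness. Linearizing \eqref{eq:Wu} gives
$\Var\big(\sum_{x\in\eta}f(x)\big)\leq K\,\dE\sum_{x\in\eta}f(x)^2$.
Taking for $f$ the indicator of a shrinking ball shows that $K\geq1$ is necessary, so the constant in Theorem \ref{thm:Wu} is asymptotically optimal.
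Taking for $f$ a plane wave shows that a uniform $K$ excludes Bragg peaks.
Since the three-dimensional Coulomb gas is expected to crystallize at low temperature \cite{Lewin}, some restriction on $\beta$ should be unavoidable.

Let us compare these results with earlier work.
For Gibbs point processes, spectral gaps are obtained in \cite{KL,BCDP}, entropy decay in \cite{DPP}, and $W_1$ transport inequalities in \cite{MSWW}.
Erbar, Huesmann and Stange \cite{EHS} recently proved entropic curvature bounds and a Talagrand inequality for a non-local distance.
These works assume a Dobrushin-type condition, which for a pair potential asks that the activity times $\int(1-e^{-\beta g})$ be small.
For $s<d$ this integral diverges with the volume.
Kondratiev, Kuna and Ohlerich \cite{KKO} observed that a spectral gap also follows when $1-e^{-\beta g}$ is positive definite; see \cite{GJMPPS} for recent developments.
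That condition fails here at every temperature, because $e^{-\beta g}$ vanishes to infinite order at the origin.
Inequalities of Wu's type for ultra-log-concave measures on $\mathbb N^d$ appear in \cite{CW}.

For Coulomb gases, the transport inequality of Chafa\"i, Hardy and Ma\"ida \cite{CHM} controls the empirical measure, not the law of the configuration.
Debye screening for high-temperature jellium goes back to Imbrie \cite{Imbrie}, and local laws and estimates for linear statistics are developed in \cite{Serfaty,PS}.
Poincar\'e and logarithmic Sobolev inequalities for the Langevin dynamics, uniform in $N$, were recently proved in \cite{BM,Rosenzweig,GLNW}.
They concern the mean-field regime, which in our normalization is $\beta\asymp N^{s/d-1}\to0$.
At fixed temperature, \cite{ChafaiGinibre,Suzuki} prove a Poincar\'e inequality for the planar Ginibre ensemble.
We know of no earlier transport-entropy or entropy inequality with an $N$-independent constant for \eqref{eq:gas} at fixed $\beta$ in dimension $d\geq2$.

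The proof of Theorem \ref{thm:Wu} differentiates the right-hand side of \eqref{eq:Wu} along a birth-and-death dynamics.
The result is an entropic counterpart of the coercivity identity of \cite{KL,KKO}; related computations are in \cite{ChafaiQueue,DPP}.
The interaction enters it only through the quadratic form with kernel $1-e^{-\beta g}$.
We split this kernel into a positive definite part and a short-range part of small mass.
The main difficulty is that the short-range part is weighted by the birth rate, which has no bound uniform in $N$, and that we must control it under an arbitrary law.
We bound the birth rate at a point by an average of birth rates elsewhere, with weights whose sum over the particles of \emph{any} configuration is at most $2$.
This construction builds on the isotropic averaging of Lebl\'e \cite{Leble} and Thoma \cite{Thoma}.
The long-range positive definite part then pays for the error made in passing from the gas to the arbitrary law.

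The paper is organized as follows.
Section \ref{sec:prelim} recalls the duality for generalized transport costs and decomposes the interaction.
Section \ref{sec:Wu} proves Theorem \ref{thm:Wu}.
Section \ref{sec:transport} derives transport inequalities from Wu's inequality and proves Theorem \ref{thm:Marton}.
Section \ref{sec:applications} gives applications to concentration and to sampling, and Section \ref{sec:open} lists what remains open.

\tableofcontents

\section{Preliminaries on configurations and Riesz kernels}\label{sec:prelim}

\subsection{Configurations and generalized transport costs}\label{sec:costs}

For a Polish space $Z$, let $\Gamma$ be the set of finite subsets of $Z$.
We write $|\xi|$ for the cardinality of $\xi$, and $\xi+x$, $\xi-x$ for the addition and removal of a point.
With the weak topology, $\Gamma$ is an open subset of the Polish space of finite point measures, so it is Polish.

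Given a cost $c\colon E\times\mathcal P(E)\to[0,\infty]$ on a Polish space $E$, set, following \cite{GRST},
\begin{equation*}
\cT_c(\Pi_2|\Pi_1)=\inf\int c(\xi,p_\xi)\,\Pi_1(\dd\xi),\qquad R_cf(\xi)=\inf_{p\in\mathcal P(E)}\Big\{\int f\,\dd p+c(\xi,p)\Big\}.
\end{equation*}
The first infimum is over the probability kernels $p$ with $\int p_\xi\,\Pi_1(\dd\xi)=\Pi_2$.
We use the following result of Backhoff-Veraguas, Beiglb\"ock and Pammer \cite[Theorems 1.3 and 2.9]{BBP}.

\begin{theorem}\label{thm:duality}
If $c$ is jointly lower semi-continuous and convex in $p$, then $\cT_c$ is jointly lower semi-continuous for weak convergence, and
\begin{equation*}
\cT_c(\Pi_2|\Pi_1)=\sup_{f\in C_b(E)}\Big\{\int R_cf\,\dd\Pi_1-\int f\,\dd\Pi_2\Big\}.
\end{equation*}
\end{theorem}

For $\omega\colon[0,1]\to[0,\infty)$ continuous, convex and non-decreasing, define on $E=\Gamma$
\begin{equation*}
c_\omega(\xi,p)=\sum_{x\in\xi}\omega\big(p\{\chi:x\notin\chi\}\big).
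\end{equation*}
The set $\{(x,\chi):x\notin\chi\}$ is open, so $c_\omega$ satisfies the assumptions of Theorem \ref{thm:duality}.
The choice $\omega(u)=u^2$ gives $\dM^2$.

\subsection{Decomposition of the interaction}\label{sec:decomposition}

Until the end of Section \ref{sec:Wu}, we work in setting (E) or (T).
The letter $C$ denotes constants that depend only on $d$ and $s$, and we put
\begin{equation*}
\eps=\beta^{d/s},\qquad v=0\ \text{ in (E)},\qquad v=1/N\ \text{ in (T)}.
\end{equation*}
We write $\langle f,Jf'\rangle=\iint f(x)J(x-y)f'(y)\,\dd x\,\dd y$, and likewise for kernels of two variables.
Fourier integrals $\int\dd k$ carry the factor $(2\pi)^{-d}$ in (E), and stand for $N^{-1}\sum_{k\in(2\pi/L)\mathbb Z^d}$ in (T).

Let $p_t$ be the probability density on $Z$ with Fourier transform $e^{-t|k|^\alpha}$.
On $\dR^d$ it is a mixture of centered Gaussians, hence positive, radial and radially non-increasing.
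On the torus it is the periodization of that density.
We have $g=\int_0^\infty(p_t-v)\,\dd t$, up to an additive constant in (T). Therefore
\begin{equation}\label{eq:green}
p_t*g=g-\int_0^tp_u\,\dd u+vt.
\end{equation}

Let $m=\lceil d/\alpha\rceil$, and let $S$ be a Gamma variable with shape $m$ and scale $\tau$, to be chosen. Define
\begin{equation*}
q_r=\dE\,p_{S+r},\qquad h=\dE\int_0^Sp_u\,\dd u,\qquad\gamma(\rho)=\rho^{-\alpha}(1+\tau\rho^\alpha)^{-m}.
\end{equation*}
Then $\hat q_r(k)=e^{-r|k|^\alpha}(1+\tau|k|^\alpha)^{-m}$ and $\int h=m\tau$.
The Fourier transform of $g-h$ equals $\gamma(|k|)$ for $k\neq0$.
By scaling,
\begin{equation*}
\int_{k\neq0}\gamma(|k|)\,\dd k\leq C_1\tau^{-s/\alpha},
\end{equation*}
with $C_1$ depending only on $d$ and $s$. In (T), this follows by comparing the sum with an integral, since $\gamma$ is decreasing.

Fix $\delta\in(0,\frac12]$, depending only on $d$ and $s$, such that
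\begin{equation}\label{eq:delta}
\sum_{n\geq2}\frac{n^{1+\alpha(m+1)}\,\delta^{n-1}}{n!}\leq\frac12.
\end{equation}
Choose $\tau$ so that $C_1\beta\tau^{-s/\alpha}=\delta/2$, and set $\ell=\tau^{1/\alpha}$.
Both $\beta\tau$ and $\ell^d$ are then constant multiples of $\eps$.
We take $\beta$ small enough that $\beta m\tau\leq1$ and $\ell<\frac14$.

Write
\begin{equation*}
\beta g=G+\beta h.
\end{equation*}
In (T), we choose the additive constant in $g$ so that $G$ has mean $\delta/2$, that is, $\hat G(0)=\delta N/2$.
In both settings, $G$ is continuous, $\hat G\geq0$ and $\int\hat G\,\dd k=G(0)\leq\delta$.
Moreover $G\geq0$: in (E) because $G=\beta\int_0^\infty q_r\,\dd r$, and in (T) because $|G-\delta/2|\leq\delta/2$.
In particular $g\geq0$.
Finally, set
\begin{equation*}
B=e^{-\beta g},\qquad j=e^{-G}(1-e^{-\beta h})\geq0,
\end{equation*}
so that
\begin{equation}\label{eq:split}
1-B=(1-e^{-G})+j,\qquad B+j=e^{-G}\geq\tfrac12,\qquad\int j\leq\beta m\tau\leq C\eps.
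\end{equation}

\begin{lemma}\label{lem:split}
Let $w$ and $f$ be bounded integrable real functions, with $f\geq0$. Then:
\begin{itemize}
\item[(a)] $\langle w,(1-e^{-G})w\rangle\geq\frac12\langle w,Gw\rangle\geq0$;
\item[(b)] $\|j*f\|_2^2\leq C\eps\,\langle f,jf\rangle$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $k=k_1+\dots+k_n\neq0$, then some $|k_i|$ is at least $|k|/n$. Hence
\begin{equation*}
\hat G^{*n}(k)\leq n\,G(0)^{n-1}\beta\gamma(|k|/n)\leq n^{1+\alpha(m+1)}\delta^{n-1}\hat G(k).
\end{equation*}
In (T), the same bound holds at $k=0$, because $\hat G\leq\delta N/2=\hat G(0)$.
Thus $0\leq\langle w,G^nw\rangle\leq n^{1+\alpha(m+1)}\delta^{n-1}\langle w,Gw\rangle$.
We conclude by expanding the exponential and using \eqref{eq:delta}.

(b) On $\dR^d$, scaling gives $\beta h(x)=h_*(|x|/\ell)$.
The profile $h_*$ is positive and non-increasing, satisfies $\int_0^\infty h_*(r)r^{d-1}\dd r<\infty$, and depends only on $d$ and $s$.
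On the torus, $\beta h$ is the periodization of this function.
In both cases $j\geq1/C$ on the ball of radius $2\ell$.

Let $\sigma$ be the uniform probability density on the ball of radius $\ell$. Let
\begin{equation*}
J(x)=\min\big\{1,\,h_*\big((|x|/\ell-1)_+\big)\big\},
\end{equation*}
periodized in (T).
Then $\int J\leq C\ell^d$, and $j\leq\min(1,\beta h)\leq J*\sigma$ by monotonicity of $h_*$.
Also $\sigma*\sigma\leq C\ell^{-d}j$. Since $f\geq0$, Young's inequality gives
\begin{equation*}
\|j*f\|_2^2\leq C\ell^{2d}\|\sigma*f\|_2^2=C\ell^{2d}\langle f,(\sigma*\sigma)f\rangle\leq C\ell^d\langle f,jf\rangle.\qedhere
\end{equation*}
\end{proof}

\subsection{Gases with a variable number of particles}\label{sec:variable}

It is convenient to let the number of particles vary between $0$ and $N$.
For $z>0$, define a probability measure $\Pi^z$ on $\{\xi\in\Gamma:|\xi|\leq N\}$ by
\begin{equation*}
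\int F\,\dd\Pi^z\ \propto\ \sum_{n=0}^N\frac{z^n}{n!}\int_{Z^n}F(\{x_1,\dots,x_n\})\,e^{-\beta H_n}\,\dd x_1\cdots\dd x_n.
\end{equation*}
Here $Z$, $g$ and $V$ are those of the $N$-particle system.
As $z\to\infty$, $\Pi^z$ converges to $\Pi_{N,\beta}$ in total variation.
Its birth rate (Papangelou intensity) is
\begin{equation*}
\lambda_\xi(x)=z\,e^{-\beta U_\xi(x)}\,\1_{|\xi|<N},\qquad U_\xi(x)=V(x)+\sum_{y\in\xi}g(x-y).
\end{equation*}
We have $\lambda_\xi\leq ze^{-\beta V}$, which is bounded and integrable. We also have
\begin{equation*}
\lambda_{\xi+y}(x)=\lambda_\xi(x)\,b_\xi(x,y),\qquad b_\xi(x,y)=B(x-y)\,\1_{|\xi|\leq N-2}.
\end{equation*}
Directly from the definition, $\eta\sim\Pi^z$ satisfies the Georgii--Nguyen--Zessin formula
\begin{equation}\label{eq:GNZ}
\dE\sum_{y\in\eta}u(y,\eta-y)=\dE\int u(y,\eta)\,\lambda_\eta(y)\,\dd y.
\end{equation}

\section{Modified logarithmic Sobolev inequality for Coulomb and Riesz gases}\label{sec:Wu}

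We prove Theorem \ref{thm:Wu} for $\eta\sim\Pi^z$, with constants independent of $z$, and let $z\to\infty$ at the end.
We first compute the dissipation of the right-hand side of \eqref{eq:Wu}.
We then construct the averaging kernel and use it to bound the only term that can be negative.

\subsection{Dissipation along the birth-and-death dynamics}

Consider the generator
\begin{equation*}
\cL F(\xi)=\int\lambda_\xi(y)\big(F(\xi+y)-F(\xi)\big)\dd y+\sum_{y\in\xi}\big(F(\xi-y)-F(\xi)\big).
\end{equation*}
It is reversible for $\Pi^z$ by \eqref{eq:GNZ}, and it is a bounded operator on bounded measurable functions.
From any initial state, the process is at $\emptyset$ at time $1$ with probability bounded below.
By Doeblin's theorem, $F_t=e^{t\cL}F$ therefore converges uniformly to $\dE F(\eta)$.

Let $F$ be measurable and bounded between two positive constants; then $F_t$ obeys the same bounds. Put
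\begin{equation*}
\Phi(u,u')=u\log\frac u{u'}-u+u',\qquad a_\xi(x)=\frac{F(\xi+x)}{F(\xi)},\qquad w_\xi=\lambda_\xi\,(a_\xi-1),
\end{equation*}
with $a_\xi=1$ when $|\xi|=N$, and define
\begin{align*}
I(F)&=\dE\int\lambda_\eta(x)\,\Phi\big(F(\eta+x),F(\eta)\big)\,\dd x,\\
\cE(F)&=\dE\Big[F(\eta)\int\lambda_\eta(x)\,(a_\eta(x)-1)\log a_\eta(x)\,\dd x\Big],\\
\cB(F)&=\dE\iint\lambda_\eta(x)\lambda_\eta(y)\,b_\eta(x,y)\,F(\eta+y)\,\Phi\big(a_{\eta+y}(x),a_\eta(x)\big)\,\dd x\,\dd y.
\end{align*}
By \eqref{eq:GNZ}, $I(F)$ is the expectation on the right-hand side of \eqref{eq:Wu} for the function $\log F$. Also by \eqref{eq:GNZ},
\begin{equation}\label{eq:entropy-derivative}
-\frac{\dd}{\dd t}\Ent\big(F_t(\eta)\big)=\cE(F_t).
\end{equation}

\begin{proposition}\label{prop:dissipation}
We have
\begin{equation*}
-\frac{\dd}{\dd t}\Big|_{t=0}I(F_t)\geq\cE(F)+\cB(F)+\dE\big[F(\eta)\,\langle w_\eta,(1-b_\eta)w_\eta\rangle\big].
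\end{equation*}
\end{proposition}

\begin{proof}
Write $F$, $F^x$, $F^y$, $F^{xy}$ for the values at $\eta$, $\eta+x$, $\eta+y$, $\eta+x+y$.
Write also $a=a_\eta(x)$ and $a'=a_{\eta+y}(x)$.
Differentiating $\Phi$ gives
\begin{equation*}
\frac{\dd}{\dd t}\Big|_{t=0}I(F_t)=\dE\int\lambda_\eta(x)\big[\cL F(\eta+x)\log a+\cL F(\eta)(1-a)\big]\dd x.
\end{equation*}
In $\cL F(\eta)$, split the birth rate as $\lambda_\eta(y)b_\eta(x,y)+\lambda_\eta(y)(1-b_\eta(x,y))$.
The first part is the birth rate in $\cL F(\eta+x)$.
The derivative is then a sum of four contributions.
\begin{itemize}
\item The death of $x$ in $\cL F(\eta+x)$ contributes $-\cE(F)$.
\item The births with rate $\lambda_\eta(1-b_\eta)$ contribute $-\dE[F\langle w_\eta,(1-b_\eta)w_\eta\rangle]$.
\item The remaining births contribute
\begin{equation*}
\dE\iint\lambda_\eta(x)\lambda_\eta(y)b_\eta(x,y)\big[(F^{xy}-F^x)\log a+(F^y-F)(1-a)\big]\dd x\,\dd y.
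\end{equation*}
\item By \eqref{eq:GNZ}, the deaths of the points of $\eta$ contribute
\begin{equation*}
\dE\iint\lambda_\eta(x)\lambda_\eta(y)b_\eta(x,y)\big[(F^x-F^{xy})\log a'+(F-F^y)(1-a')\big]\dd x\,\dd y.
\end{equation*}
\end{itemize}
Since $F^x=Fa$ and $F^{xy}=F^ya'$, the last two brackets add up to $-F^y\Phi(a',a)-F\Phi(a,a')$.
As $\Phi\geq0$, the claim follows.
\end{proof}

\subsection{An averaging kernel}

For $\xi\in\Gamma$, define
\begin{equation*}
n_r^\xi(x)=\sum_{y\in\xi}\int_0^rq_u(x-y)\,\dd u,\qquad\kappa_\xi(x,y)=\int_0^\infty\beta e^{-\beta r}\,e^{-\beta n_r^\xi(x)}\,q_r(x-y)\,\dd r,
\end{equation*}
and write $\kappa_\xi w(x)=\int\kappa_\xi(x,y)w(y)\,\dd y$.
The factor $e^{-\beta n_r^\xi(x)}$ suppresses the kernel when the neighborhood of $x$ is crowded.
The next lemma shows that repulsion compensates for this exactly.

\begin{lemma}\label{lem:kernel}
For every $\xi\in\Gamma$ and every $x\in Z$:
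\begin{itemize}
\item[(a)] $\lambda_\xi(x)\leq2e\,\kappa_\xi\lambda_\xi(x)$;
\item[(b)] $\kappa_\xi\leq2$, and $\sum_{y\in\xi}\kappa_{\xi-y}(x,y)\leq2$;
\item[(c)] $\|\kappa_\xi w\|_2^2\leq\frac2\delta\langle w,Gw\rangle$ for every bounded integrable $w$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may assume that $|\xi|<N$ and $x\notin\xi$.
In (E), the function $V-|\cdot|^2/(2d)$ is superharmonic, so $p_t*V\leq V+t$, while $v=0$.
In (T), $V=0$ and $|\xi|v\leq1$.
In both cases, \eqref{eq:green} gives
\begin{equation*}
p_t*U_\xi(x)\leq U_\xi(x)+t-\sum_{y\in\xi}\int_0^tp_u(x-y)\,\dd u.
\end{equation*}
Take $t=S+r$, keep only $u\in[S,S+r]$ in the integral, and average over $S$. This yields
\begin{equation*}
q_r*U_\xi(x)\leq U_\xi(x)+m\tau+r-n_r^\xi(x).
\end{equation*}
By Jensen's inequality and $\beta m\tau\leq1$,
\begin{equation*}
e^{-\beta n_r^\xi(x)}\,q_r*\lambda_\xi(x)\geq e^{-1-\beta r}\lambda_\xi(x).
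\end{equation*}
Integrating against $\beta e^{-\beta r}\dd r$ proves (a).

(b) Fourier inversion gives $q_u\leq v+\int_{k\neq0}\hat q_u\,\dd k$, and $\beta\int_0^\infty\int_{k\neq0}\hat q_u\,\dd k\,\dd u\leq\delta$.
Since $v\leq1$, it follows that $\kappa_\xi\leq1+\delta$, and that $\beta\int_0^rq_u\,\dd u\leq\delta+\beta r$.
Hence, for $y\in\xi$,
\begin{equation*}
e^{-\beta r}e^{-\beta n_r^{\xi-y}(x)}\leq e^{\delta}e^{-\beta n_r^\xi(x)}.
\end{equation*}
Summing over $y$, we obtain
\begin{equation*}
\sum_{y\in\xi}\kappa_{\xi-y}(x,y)\leq e^\delta\int_0^\infty\beta\,\partial_rn_r^\xi(x)\,e^{-\beta n_r^\xi(x)}\,\dd r\leq e^\delta\leq2.
\end{equation*}

(c) We have $|\kappa_\xi w|\leq\int_0^\infty\beta e^{-\beta r}|q_r*w|\,\dd r$.
By the Cauchy--Schwarz inequality and Plancherel's formula,
\begin{equation*}
\|\kappa_\xi w\|_2^2\leq\int_0^\infty\beta e^{-\beta r}\|q_r*w\|_2^2\,\dd r=\int\frac{\beta\,(1+\tau|k|^\alpha)^{-2m}}{\beta+2|k|^\alpha}\,|\hat w(k)|^2\,\dd k.
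\end{equation*}
For $k\neq0$, the multiplier is at most $\beta\gamma(|k|)=\hat G(k)$.
For $k=0$ in (T), it equals $1\leq\frac2\delta\hat G(0)$.
\end{proof}

We shall use the kernel $\bar\kappa_\xi(x,y)=\int j(x-x')\kappa_\xi(x',y)\,\dd x'$.
By \eqref{eq:split} and Lemma \ref{lem:kernel}(b),
\begin{equation}\label{eq:kappabar}
\bar\kappa_\xi\leq C\eps,\qquad\sum_{y\in\xi}\bar\kappa_{\xi-y}(x,y)\leq C\eps.
\end{equation}

\subsection{Lower bound on the interaction term}

Put $\psi(a)=(\sqrt a-1)^2$.
The following estimate is deterministic.
Its point is that the variable $y$ is integrated against $\lambda_\xi a$, which for $a=a_\xi$ is the birth rate of the perturbed measure $F\,\Pi^z$.

\begin{proposition}\label{prop:interaction}
Suppose that $\beta$ is small enough, depending only on $d$ and $s$.
Let $|\xi|\leq N-2$, let $a\colon Z\to[0,\infty)$ be bounded and measurable, and put $w=\lambda_\xi(a-1)$.
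Then $\langle w,(1-B)w\rangle\geq-C\,X(\xi,a)$, where
\begin{equation*}
X(\xi,a)=\iint\lambda_\xi(x)\,\psi(a(x))\,\bar\kappa_\xi(x,y)\,B(x-y)\,\lambda_\xi(y)\,a(y)\,\dd x\,\dd y.
\end{equation*}
\end{proposition}

\begin{proof}
We drop the index $\xi$, put $f=\lambda\,\psi(a)$, and introduce the finite non-negative quantities
\begin{equation*}
P=\langle w,Gw\rangle,\qquad Q=\langle w_+,jw_+\rangle,\qquad D=\langle f,j\lambda\rangle,\qquad A=\langle f,j(\lambda+w_+)\rangle.
\end{equation*}

For $p\geq0$ and $q\in[0,1]$, we have $(2p+p^2)(2q-q^2)\leq4pq+p^2\leq3p^2+2q^2$.
Taking $\sqrt{a(x)}=1+p$ and $\sqrt{a(y)}=1-q$ shows that
\begin{equation*}
(a(x)-1)_+(1-a(y))_+\leq3\psi(a(x))+2\psi(a(y)).
\end{equation*}
Hence $\langle w_+,jw_-\rangle\leq5D$. By \eqref{eq:split} and Lemma \ref{lem:split}(a),
\begin{equation}\label{eq:first}
\langle w,(1-B)w\rangle\geq\tfrac12P+Q-10D.
\end{equation}
Since $f\leq w_++w_-$, we also have $A\leq6D+Q$.
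Moreover, $f$ and $\lambda a$ are both at most $\lambda+w_+$, so that
\begin{equation*}
\langle f,jf\rangle\leq A,\qquad\langle f,j(\lambda a)\rangle\leq A.
\end{equation*}

It remains to bound $D$. By Lemma \ref{lem:kernel}(a) and the identity $\lambda=\lambda a-w$,
\begin{equation*}
\frac D{2e}\leq\int(j*f)\,\kappa\lambda=\langle f,\bar\kappa(\lambda a)\rangle-\int(j*f)\,\kappa w.
\end{equation*}
In the first term, insert $1\leq2B(x-y)+2j(x-y)$ and use \eqref{eq:kappabar}. This gives
\begin{equation*}
\langle f,\bar\kappa(\lambda a)\rangle\leq2X+C\eps\,\langle f,j(\lambda a)\rangle\leq2X+C\eps A.
\end{equation*}
For the second term, Lemma \ref{lem:split}(b) and Lemma \ref{lem:kernel}(c) give
\begin{equation*}
\Big|\int(j*f)\,\kappa w\Big|\leq\|j*f\|_2\,\|\kappa w\|_2\leq C\sqrt{\eps AP}\leq C\sqrt\eps\,(A+P).
\end{equation*}
Altogether, $D\leq CX+C\sqrt\eps\,(D+Q+P)$.
For $\eps$ small enough, this implies $10D\leq CX+Q+\frac12P$.
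Inserting this bound in \eqref{eq:first} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Wu}}

We bound the last term in Proposition \ref{prop:dissipation}.
If $|\eta|=N$, then $w_\eta=0$.
If $|\eta|=N-1$, then $b_\eta=0$ and the quadratic form equals $(\int w_\eta)^2\geq0$.
By Proposition \ref{prop:interaction}, the term is therefore at least $-CY$, where
\begin{align*}
Y&=\dE\big[F(\eta)\,X(\eta,a_\eta)\,\1_{|\eta|\leq N-2}\big]\\
&=\dE\iint\lambda_\eta(y)\,F(\eta+y)\,\lambda_{\eta+y}(x)\,\bar\kappa_\eta(x,y)\,\psi(a_\eta(x))\,\dd x\,\dd y.
\end{align*}
The elementary bound $(\sqrt u-\sqrt{u'})^2\leq\Phi(u,u')$ gives
\begin{equation*}
\psi(a_\eta(x))\leq2\Phi\big(a_{\eta+y}(x),a_\eta(x)\big)+2\psi(a_{\eta+y}(x)).
\end{equation*}
By the first bound in \eqref{eq:kappabar}, the first term contributes at most $C\eps\,\cB(F)$ to $Y$.
By \eqref{eq:GNZ}, the second term contributes
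\begin{equation*}
2\,\dE\Big[F(\eta)\int\lambda_\eta(x)\,\psi(a_\eta(x))\sum_{y\in\eta}\bar\kappa_{\eta-y}(x,y)\,\dd x\Big]\leq C\eps\,\cE(F).
\end{equation*}
Here we used the second bound in \eqref{eq:kappabar} and the inequality $\psi(a)\leq(a-1)\log a$.

Take $\beta_0$ small enough that $C\eps\leq\frac12$, and apply the above to $F_t$. With \eqref{eq:entropy-derivative}, we find
\begin{equation*}
-\frac{\dd}{\dd t}I(F_t)\geq(1-C\eps)\big(\cE(F_t)+\cB(F_t)\big)\geq-(1-C\eps)\frac{\dd}{\dd t}\Ent\big(F_t(\eta)\big).
\end{equation*}
Both $I(F_t)$ and $\Ent(F_t(\eta))$ tend to $0$ as $t\to\infty$.
Integrating in time gives
\begin{equation*}
\Ent\big(F(\eta)\big)\leq(1-C\eps)^{-1}I(F)\leq(1+2C\eps)\,I(F).
\end{equation*}
This is \eqref{eq:Wu} for $\Pi^z$.
All integrands in \eqref{eq:Wu} are bounded on $\{|\xi|\leq N\}$, so the inequality passes to the limit $z\to\infty$. \qed

\section{Transport inequalities for interacting point processes}\label{sec:transport}

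\subsection{From Wu's inequality to Marton's inequality}

For $t\in(0,1)$, Dembo's cost \cite{Dembo} is
\begin{equation*}
\omega_t(u)=\frac{t(1-u)\log(1-u)-(1-tu)\log(1-tu)}{t(1-t)},\qquad u\in[0,1].
\end{equation*}

\begin{theorem}\label{thm:OV}
Let $\eta\sim\Pi$ be a simple point process on a Polish space, with $\dE|\eta|<\infty$.
Assume that it satisfies Wu's inequality with constant $K\geq1$.
Then, for all $t\in(0,1)$ and all $\Pi_1,\Pi_2\in\mathcal P(\Gamma)$,
\begin{equation}\label{eq:OV}
\cT_{c_\omega}(\Pi_2|\Pi_1)\leq\frac1t\,\cH(\Pi_1|\Pi)+\frac1{1-t}\,\cH(\Pi_2|\Pi),
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(i)] $\omega(u)=u^2/(2K)$;
\item[(ii)] $K=1$ and $\omega=\omega_t$.
\end{itemize}
\end{theorem}

Theorem \ref{thm:Marton} follows from Theorem \ref{thm:Wu} and case (i) with $t=\frac12$.
Indeed, we may assume that both entropies in \eqref{eq:Marton} are finite, and then $\Pi_1,\Pi_2\in\mathcal P(\Gamma)$.
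Case (ii) recovers the binomial and Poisson inequalities of \cite[Corollary 3.4 and Theorem 3.5]{GHP}, for finite diffuse measures, with the same costs and constants.

The proof adapts the Hamilton--Jacobi argument of Bobkov, Gentil and Ledoux \cite{BGL}.
As in the entropy-method proof of the convex distance inequality \cite{BLM}, we control the discrete gradient of an infimum convolution by its dual optimizer.
To avoid any loss, we let the Hamiltonian depend on time.

\begin{proof}[Proof of Theorem \ref{thm:OV}]
\emph{Step 1: the Hamiltonians.}
Put $t'=1-t$. For $a\geq0$ and $\theta\in[-t',t]$, define
\begin{equation}\label{eq:Delta}
\Delta_\theta(a)=\frac1{K\theta}\log\Big(1+\frac\theta{t'}\big(1-e^{-Kt'a}\big)\Big),
\end{equation}
extended by continuity to $\theta=0$.
In case (i), we use \eqref{eq:Delta} only for $\theta\leq0$, and set $\Delta_\theta(a)=\Delta_0(a)-K\theta a^2/2$ for $\theta>0$.
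In both cases, let $\Psi_\theta(a)=a-\Delta_\theta(a)$.

Differentiating \eqref{eq:Delta} gives
\begin{equation*}
\theta^2\,\partial_\theta\Psi_\theta(a)=\frac1K\,\phi\big(K\theta\Delta_\theta(a)\big).
\end{equation*}
Thus $\Psi_\theta$ is non-decreasing in $\theta$. Since $\Psi_{-t'}=0$, we have $\Psi_\theta\geq0$. Also $\Psi_\theta(0)=0$.
We claim that, for $\theta\neq0$,
\begin{equation}\label{eq:Hamiltonian}
K\phi(\theta u)\leq\theta^2\,\partial_\theta\Psi_\theta(a)\qquad\text{whenever }0\leq u\leq\Delta_\theta(a).
\end{equation}
The map $u\mapsto\phi(\theta u)$ is non-decreasing on $[0,\infty)$, which settles case (ii).
In case (i) with $\theta<0$, we use in addition that $\phi(Ky)\geq K^2\phi(y)$ for $y\leq0$.
In case (i) with $\theta>0$, we have $\phi(\theta u)\leq\theta^2u^2/2\leq\theta^2a^2/2$.

Next, we identify the final Hamiltonian.
In case (i), $\Delta_0(a)\geq a-Kt'a^2/2$, so $\Psi_t(a)\leq Ka^2/2$; we put $\bar\Psi(a)=Ka^2/2$.
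In case (ii), we put $\bar\Psi=\Psi_t$. Its derivative $(1-e^{-t'a})/(1-te^{-t'a})$ is the inverse function of $\omega_t'(u)=\frac1{t'}\log\frac{1-tu}{1-u}$.
In both cases, $\bar\Psi$ is convex, $\Psi_t\leq\bar\Psi$, and
\begin{equation}\label{eq:Legendre}
\omega(u)=\sup_{a\geq0}\{au-\bar\Psi(a)\},\qquad u\in[0,1].
\end{equation}

\emph{Step 2: the infimum convolutions.}
Fix $f\in C_b(\Gamma)$ and $R>0$.
For $\zeta\in\Gamma$, let $f_\zeta=\inf\{f(\chi):\chi\supset\zeta\}$; this is an upper semi-continuous function of $\zeta$.
For $\xi\in\Gamma$ and $a\in[0,\infty)^\xi$, define
\begin{equation*}
M(\xi,a)=\min_{\zeta\subset\xi}\Big\{f_\zeta+\sum_{x\in\xi\setminus\zeta}a_x\Big\},\qquad Q_\theta(\xi)=\max_{a\in[0,R]^\xi}\Big\{M(\xi,a)-\sum_{x\in\xi}\Psi_\theta(a_x)\Big\}.
\end{equation*}
The function $Q_\theta$ is measurable and satisfies $\inf f\leq Q_\theta\leq f$.
It is Lipschitz in $\theta$, with a constant of order $|\xi|$.

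Since $f_\zeta$ is non-decreasing in $\zeta$, we have, for $x\in\xi$,
\begin{equation*}
M(\xi-x,a)\leq M(\xi,a)\leq M(\xi-x,a)+a_x.
\end{equation*}
Extending a maximizer for $\xi-x$ by zero shows that $Q_\theta(\xi-x)\leq Q_\theta(\xi)$.
Now let $a$ be a maximizer for $Q_\theta(\xi)$. Restricting it to $\xi-x$ shows that $Q_\theta(\xi-x)\geq Q_\theta(\xi)-a_x+\Psi_\theta(a_x)$. Therefore
\begin{equation*}
0\leq D_x^-Q_\theta(\xi)\leq\Delta_\theta(a_x).
\end{equation*}
At any $\theta\neq0$ where $\partial_\theta Q_\theta(\xi)$ exists, it equals $-\sum_x\partial_\theta\Psi_\theta(a_x)$, because $Q_\theta(\xi)$ is a maximum of functions that are differentiable in $\theta$.
By \eqref{eq:Hamiltonian}, for every $\xi$ and almost every $\theta$,
\begin{equation}\label{eq:HJ}
K\sum_{x\in\xi}\phi\big(\theta D_x^-Q_\theta(\xi)\big)\leq-\theta^2\,\partial_\theta Q_\theta(\xi).
\end{equation}

\emph{Step 3: monotonicity.}
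Let $\Lambda(\theta)=\theta^{-1}\log\dE e^{\theta Q_\theta(\eta)}$ and $\Lambda(0)=\dE Q_0(\eta)$.
As $\dE|\eta|<\infty$, this function is continuous on $[-t',t]$ and locally Lipschitz away from $0$. For almost every $\theta$,
\begin{equation*}
\theta^2\,\dE\big[e^{\theta Q_\theta}\big]\,\Lambda'(\theta)=\Ent\big(e^{\theta Q_\theta}\big)+\theta^2\,\dE\big[e^{\theta Q_\theta}\partial_\theta Q_\theta\big].
\end{equation*}
The right-hand side is non-positive, by \eqref{eq:HJ} and by \eqref{eq:Wu} applied to $\theta Q_\theta$.
Hence $\Lambda(t)\leq\Lambda(-t')$. Since $Q_{-t'}\leq f$, this gives
\begin{equation*}
\frac1t\log\dE e^{tQ_t(\eta)}+\frac1{t'}\log\dE e^{-t'f(\eta)}\leq0.
\end{equation*}
By the variational formula for relative entropy,
\begin{equation}\label{eq:dual}
\int Q_t\,\dd\Pi_1-\int f\,\dd\Pi_2\leq\frac1t\,\cH(\Pi_1|\Pi)+\frac1{t'}\,\cH(\Pi_2|\Pi).
\end{equation}

\emph{Step 4: duality.}
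Let $\pi$ be a probability vector on the subsets of $\xi$.
For each $\zeta\subset\xi$, choose $\chi_\zeta\supset\zeta$ with $f(\chi_\zeta)$ arbitrarily close to $f_\zeta$, and test $R_{c_\omega}f(\xi)$ with $p=\sum_\zeta\pi_\zeta\delta_{\chi_\zeta}$.
As $\omega$ is non-decreasing, we obtain
\begin{equation*}
R_{c_\omega}f(\xi)\leq\min_\pi\Big\{\sum_\zeta\pi_\zeta f_\zeta+\sum_{x\in\xi}\omega\big(\pi\{\zeta:x\notin\zeta\}\big)\Big\}=\sup_{a\geq0}\Big\{M(\xi,a)-\sum_{x\in\xi}\bar\Psi(a_x)\Big\}.
\end{equation*}
The equality follows from \eqref{eq:Legendre} and the minimax theorem, the set of vectors $\pi$ being convex and compact.
Since $\Psi_t\leq\bar\Psi$, the right-hand side is at most the increasing limit of $Q_t(\xi)$ as $R\to\infty$.
So \eqref{eq:dual} holds with $R_{c_\omega}f$ in place of $Q_t$, and Theorem \ref{thm:duality} gives \eqref{eq:OV}.
\end{proof}

\subsection{Infinite-volume limits}

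We now regard $\Pi_{N,\beta}$ as the law of a point process on $\dR^d$, identifying the torus with $[-L/2,L/2)^d$.
On the Polish space of locally finite point measures with the vague topology, \cite{GHP} defines $\dM^2=\cT_c$ through the cost
\begin{equation*}
c(\xi,p)=\int\Big(\int\Big[1-\frac{\chi(\{x\})}{\xi(\{x\})}\Big]_+p(\dd\chi)\Big)^2\xi(\dd x).
\end{equation*}
This agrees with our definition on simple configurations.
The cost is convex in $p$, and it is jointly lower semi-continuous by \cite[Lemma 3.6]{GHP}.

\begin{corollary}\label{cor:infinite}
Let $\beta\leq\beta_0$, and let $\Pi$ be the weak limit of a sequence $\Pi^{(n)}$ of gases as in Theorem \ref{thm:Marton}, possibly translated.
Then \eqref{eq:Marton} holds with $\Pi$ in place of $\Pi_{N,\beta}$.
\end{corollary}

\begin{proof}
Suppose first that $\Pi_i=F_i\Pi$ with $F_i$ bounded and continuous.
The probability measures $\Pi_i^{(n)}\propto F_i\Pi^{(n)}$ converge weakly to $\Pi_i$, and $\cH(\Pi_i^{(n)}|\Pi^{(n)})\to\cH(\Pi_i|\Pi)$.
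The inequality passes to the limit, because $\cT_c$ is lower semi-continuous by Theorem \ref{thm:duality}.
Any density of finite entropy is an $L^1(\Pi)$-limit of bounded continuous densities whose entropies converge: truncate it, then approximate it boundedly in $L^1(\Pi)$.
Using lower semi-continuity once more gives the general case.
\end{proof}

\begin{remark}
Such limits exist along subsequences.
Indeed, by \eqref{eq:GNZ} and Lemma \ref{lem:kernel}, the intensity of $\Pi^z$ satisfies
$\dE\lambda_\eta(x)\leq2e\,\dE\sum_{y\in\eta}\kappa_{\eta-y}(x,y)\leq4e$.
The same bound holds for $\Pi_{N,\beta}$, and it gives tightness.
\end{remark}

\section{Applications to concentration and sampling}\label{sec:applications}

Throughout this section, $\eta\sim\Pi_{N,\beta}$ with $\beta\leq\beta_0$, and $K=1+C\beta^{d/s}$.

\subsection{Concentration of measure}

Following Reitzner \cite{Reitzner}, define the convex distance from $\xi$ to a set $A\subset\Gamma$ by
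\begin{equation*}
d_A(\xi)=\sup\Big\{\inf_{\chi\in A}\sum_{x\in\xi\setminus\chi}a_x\ :\ a\geq0,\ \sum_{x\in\xi}a_x^2\leq1\Big\}.
\end{equation*}

\begin{corollary}\label{cor:convex}
If $A,A'\subset\Gamma$ are Borel sets and $d_A\geq r\geq0$ on $A'$, then
\begin{equation*}
\dP(\eta\in A)\,\dP(\eta\in A')\leq e^{-r^2/(4K)}.
\end{equation*}
\end{corollary}

\begin{proof}
We follow Marton \cite{Marton}.
If $p(A)=1$, the Cauchy--Schwarz inequality gives $d_A(\xi)^2\leq\sum_{x\in\xi}p\{\chi:x\notin\chi\}^2$.
We may assume that both events have positive probability. Let $\Pi_1$ and $\Pi_2$ be the laws of $\eta$ conditioned on $A'$ and on $A$.
Then $\dM^2(\Pi_2|\Pi_1)\geq r^2$, while the two entropies equal $-\log\dP(\eta\in A')$ and $-\log\dP(\eta\in A)$.
It remains to apply \eqref{eq:Marton}.
\end{proof}

For $K=1$, this is the bound that \cite{Reitzner} proves for Poisson and binomial processes.
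The deviation estimates that are derived from it therefore extend to Coulomb and Riesz gases. Here is a general form.

\begin{corollary}\label{cor:deviation}
Let $F\geq0$ be measurable, and let $\sigma>0$ and $\rho\in[0,2]$.
Assume that every $N$-point configuration $\xi$ admits weights $a\in[0,\infty)^\xi$ such that $\sum_xa_x^2\leq\sigma^2F(\xi)^\rho$ and
\begin{equation*}
F(\xi)-F(\chi)\leq\sum_{x\in\xi\setminus\chi}a_x\qquad\text{whenever }|\chi|=N.
\end{equation*}
Then, for all $b\geq0$ and $r>0$,
\begin{equation*}
\dP\big(F(\eta)\leq b\big)\,\dP\big(F(\eta)\geq b+r\big)\leq\exp\Big(-\frac{r^2}{4K\sigma^2(b+r)^\rho}\Big).
\end{equation*}
\end{corollary}

\begin{proof}
Let $A$ be the set of $N$-point configurations on which $F\leq b$.
If $|\xi|=N$ and $F(\xi)\geq b+r$, then
\begin{equation*}
d_A(\xi)\geq\frac{F(\xi)-b}{\sigma F(\xi)^{\rho/2}}\geq\frac r{\sigma(b+r)^{\rho/2}}.
\end{equation*}
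Now apply Corollary \ref{cor:convex}.
\end{proof}

For a $U$-statistic with non-negative kernel, the inequality for $F(\xi)-F(\chi)$ holds with $a_x=D_x^-F(\xi)$.
For another example, let $F$ be the largest size of a subset of the configuration that has a given hereditary property, such as being a chain for the coordinatewise order, or being $1$-separated.
Then we may take for $a$ the indicator of an optimal subset, with $\sigma=\rho=1$.
The fluctuations of $F$ are thus at most of the order of $1+\sqrt{\operatorname{median}(F)}$, uniformly in $N$.

\subsection{Tensorization of entropy and the heat-bath algorithm}

For a law $\nu$ on $Z^N$, let $\nu T_i$ be the law obtained by resampling the $i$-th particle from its conditional distribution under $P_{N,\beta}$.
One step of the heat-bath algorithm is $T=\frac1N\sum_iT_i$.

\begin{corollary}\label{cor:mixing}
For every permutation-invariant law $\nu$ with $\cH(\nu|P_{N,\beta})<\infty$,
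\begin{equation}\label{eq:tensorization}
\cH(\nu|P_{N,\beta})\leq K\sum_{i=1}^N\cH(\nu|\nu T_i).
\end{equation}
Consequently, $\cH(\nu T^n|P_{N,\beta})\leq e^{-n/(KN)}\,\cH(\nu|P_{N,\beta})$.
In setting (T), starting from $N$ independent uniform points, the relative entropy is at most $u\in(0,1)$ after $\lceil KN\log(N/u)\rceil$ steps.
\end{corollary}

\begin{proof}
Let $F$ be the density of $\nu$. By truncation, we may assume that it is bounded between positive constants.
On configurations of $N-1$ points, define $F$ as its conditional expectation given these points.
Then \eqref{eq:Wu}, applied to $\log F$, is exactly \eqref{eq:tensorization}.

By the chain rule, $\cH(\nu T_i|P_{N,\beta})=\cH(\nu|P_{N,\beta})-\cH(\nu|\nu T_i)$.
By convexity, each step of $T$ therefore multiplies the entropy by at most $1-1/(KN)$. It also preserves permutation invariance.

In (T), replace $g$ by its mean-zero version $g_0$, which satisfies
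\begin{equation*}
\beta g_0=(G-\delta/2)+\beta h-\beta m\tau/N.
\end{equation*}
The function $G-\delta/2$ is positive definite and at most $\delta/2$ at the origin.
Since $h\geq0$ and $\beta m\tau\leq1$, we get $\beta H_N\geq-N$.
Under the uniform law, $H_N$ has mean zero. The relative entropy of the uniform law is thus the logarithm of the uniform average of $e^{-\beta H_N}$, which is at most $N$.
\end{proof}

\section{Some open questions}\label{sec:open}

\subsection{Talagrand's inequality at fixed temperature}
The paper \cite{GHP} also proves a Talagrand inequality for the quadratic matching distance between configurations. We have not obtained its analogue.
For the Coulomb gas at small fixed $\beta$, screening suggests that it holds uniformly in $N$, together with a logarithmic Sobolev inequality for symmetric functions.
Our argument moves particles by long jumps.
Replacing these by continuous motions seems to require control of the regions where the birth rate is very small, whereas Lemma \ref{lem:kernel} only controls those where it is large.

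\subsection{Other exponents}
The assumption $s\geq d-2$ enters through the positivity of $p_t$, which fails for $\alpha>2$.
The assumption $s>0$ is needed for the bound $G(0)\leq\delta$, so logarithmic gases are not covered.
It would be interesting to know whether Theorem \ref{thm:Marton} holds for $0<s<d-2$, where the maximum principle behind Lemma \ref{lem:kernel} is not available.

\subsection{Lower temperatures}
Our threshold $\beta_0$ is not optimized.
We ask whether Wu's inequality holds, with some constant uniform in $N$, throughout the fluid phase of the three-dimensional Coulomb gas.
By Theorem \ref{thm:OV}, Marton's inequality would follow in the same range.

\end{document}
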